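\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Uniqueness of the measure of maximal entropy]{A short proof of
uniqueness of the measure of maximal entropy for transitive
\(C^{1+\alpha}\) surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Tian showed that a transitive \(C^{1+\alpha}\) surface
diffeomorphism of positive entropy cannot have two measures of maximal
entropy. We give a short proof based on Pesin charts and Katok's entropy
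formula.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(M\) is a compact smooth surface without boundary and
\(f\colon M\to M\) is a \(C^{1+\alpha}\) diffeomorphism, \(0<\alpha\le1\).
We call \(f\) \emph{topologically transitive} if for any nonempty open sets
\(U,U'\) some \(f^n(U)\) with \(n\ge0\) meets \(U'\). A \emph{measure of
maximal entropy} is an invariant Borel probability whose entropy equals
\(\htop(f)\).

Assume that \(\htop(f)>0\). By Sarig's symbolic coding~\cite{Sarig}, the
ergodic measures of maximal entropy form an at most countable set. In finite
smoothness this set may be empty~\cite{Buzzi}. For transitive \(C^\infty\)
diffeomorphisms it has exactly one element, by a theorem of Buzzi, Crovisier
and Sarig~\cite{BCS}. In class \(C^r\) their uniqueness argument needs the
entropy to exceed a threshold depending on \(r\) and \(f\), and they asked
whether uniqueness can fail without this condition \cite[Question~1]{BCS}.
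Lin and Tian recently settled the question for all \(r>1\).

\begin{theorem}[Lin and Tian~\cite{LT}]\label{thm:main}
Suppose that \(f\) is topologically transitive and has positive topological
entropy. Then any two measures of maximal entropy of \(f\) coincide.
\end{theorem}

We give a simpler proof. The plan is that of~\cite{LT}: attach a rectangle
with many return branches to each of two measures, connect the rectangles by
transitivity, and obtain too many orbits by varying the time at which an
orbit switches from one rectangle to the other. Three steps are done
differently.

The main change is the lower bound on the number of branches.
In~\cite{LT} it comes from the entropies of maps induced by the products
\(f^j\times f^{L-j}\), through countable generators and conditional entropy.
We take Katok's exponential estimate for long branches and cut each of them
into pieces in many ways. A binomial coefficient then shows that the
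generating series of the branches grows at least like a simple pole
(Lemma~\ref{lem:lower}). Two measures would give a double pole, while
topological entropy allows only a simple one. Second, we connect the
rectangles by following one path backward and one path forward
(Proposition~\ref{prop:passage}), with no small quadrilaterals and no
approximation of invariant manifolds. Third, our rectangle is an ordinary
Pesin box, so we do not need the theory of nice domains of Climenhaga,
Luzzatto and Pesin~\cite{CLP}, on which \cite{LT} relies.

The upper bound (Lemma~\ref{lem:upper}) is Lin and Tian's argument. It is
related to Pavlov's method of gluing orbits of two measures~\cite{Pavlov}.
The use of transitivity on regions bounded by stable and unstable curves
comes from \cite{RHRHTU,BCS,LT}. Return branches in Pesin boxes go back to
Katok~\cite{Katok,KM}, and we describe them through a boundary value problem
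in the manner of Shilnikov. Obtaining entropy from crossing paths is standard
in the theory of topological horseshoes~\cite{BW,KY,PZ}.
Lemma~\ref{lem:lower} is an averaged counterpart of Gurevich's loop estimate
for countable Markov shifts, which is used in~\cite{Sarig}, but its proof
needs no coding.

\subsection*{Organization of this paper}
The return branches are built in Section~\ref{sec:branches}, and the
connections between rectangles in Section~\ref{sec:passages}. In
Section~\ref{sec:count} we bound the generating series from both sides and
deduce Theorem~\ref{thm:main}.

\subsection*{AI Declaration}
This paper was written by Claude, an AI system, starting from~\cite{LT}.

\section{Return branches in a Pesin box}\label{sec:branches}

Put \(I=[-1,1]\) and give \(\mathbb R^2\) the maximum norm. A
\emph{rectangle} \(R\subset M\) is a smoothly embedded copy of \(I^2\), with
its coordinates \((\xi,\eta)\). A \emph{vertical curve} in \(R\) is the graph
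\(\xi=g(\eta)\) of a continuous function \(g\colon I\to I\). A \emph{vertical
strip} is the closed region between two disjoint vertical curves, called its
\emph{walls}. Its \emph{width} is the uniform distance between the two
functions. Exchanging \(\xi\) and \(\eta\) defines horizontal curves and
strips.

In this section \(\mu\) is an ergodic measure with \(h_\mu(f)>0\). Its
Lyapunov exponents are nonzero and of opposite signs, by Ruelle's
inequality~\cite{Ruelle} for \(f\) and \(f^{-1}\).

Fix a Riemannian metric with injectivity radius \(\rho\). By a \emph{chart} we
mean a map \(\Phi=\exp_x\circ L\), where \(L\colon\mathbb R^2\to T_xM\) is a
linear isomorphism taking \(I^2\) into the open ball of radius \(\rho\). Its
inverse \(\Phi^{-1}\) is defined on \(B(x,\rho)\). Given \(\theta\in(0,1)\) and
\(\varepsilon>0\), write \(\Phi\to\Psi\) if \(\Psi^{-1}f\Phi\) is defined on
\(I^2\) and has the form
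\begin{equation}\label{eq:arrow}
 \begin{gathered}
 \Psi^{-1}f\Phi(\xi,\eta)=(a\xi,b\eta)+w(\xi,\eta),\\
 |a|\ge\theta^{-1},\qquad |b|\le\theta,\qquad
 \max_{I^2}|w|<\varepsilon,\qquad \max_{I^2}\|Dw\|<\varepsilon .
 \end{gathered}
\end{equation}
This is an open condition on the base points and linear maps of the two
charts. We use Pesin's theorem in the following form; see
\cite[Theorem~S.3.1]{KM} or \cite[Theorem~5.6.1]{BP}.

\begin{quote}
\emph{There is \(\theta\in(0,1)\) such that for all \(\varepsilon,\delta>0\)
there is a measurable family of charts \(\Phi_x=\exp_x\circ L_x\), indexed by
an invariant set of full \(\mu\)-measure, with \(\Phi_x\to\Phi_{fx}\) and with
each \(\Phi_x\) being \(\delta\)-Lipschitz on \(I^2\).}
\end{quote}

In the usual statement the charts have sizes \(r(x)\), with \(r(fx)/r(x)\) as
close to \(1\) as we wish. To get the form above, multiply \(r\) by a small
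constant and rescale \([-r(x),r(x)]^2\) to \(I^2\).

\begin{lemma}\label{lem:branches}
Let \(\mu(E)>0\) and \(\delta>0\). There are a rectangle \(R\), a compact set
\(A\subset E\cap R\) with \(\mu(A)>0\), a number \(\lambda\in(0,1)\), and for
each \(n\ge1\) a family \(\cB_n\) of pairwise disjoint vertical strips in
\(R\), with the following properties.
\begin{enumerate}
\item The family \(\cB_n\) covers \(A\cap f^{-n}A\).
\item If \(S\in\cB_n\) and \(S'\in\cB_{n'}\), then
\(S\cap f^{-n}S'\in\cB_{n+n'}\).
\item If \(S\in\cB_n\), then \(f^nS\) is a horizontal strip in \(R\), and
\(f^n\) takes one wall of \(S\) into each vertical side of \(R\).
\item If \(S\in\cB_n\), then \(S\) and \(f^nS\) have width at most
\(2\lambda^n\), and
\begin{equation}\label{eq:thin}
 \diam f^kS\le2\delta\lambda^{\min\{k,n-k\}}\qquad(0\le k\le n).
\end{equation}
\end{enumerate}
\end{lemma}

We call the members of \(\cB_n\) the \emph{branches of order \(n\)}.

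\begin{proof}
Take Pesin charts with \(\lambda:=\theta+\varepsilon<1\). The fixed points of
\(f\) form a null set. By Lusin's theorem there is therefore a compact set
\(K\subset E\) of positive measure, without fixed points, on which
\(x\mapsto(L_{f^{-1}x},L_x,L_{fx})\) is continuous. Pick \(x_0\) in the support
of \(\mu|_K\), and put \(\Phi=\Phi_{x_0}\) and \(R=\Phi(I^2)\). Let \(A\) be the
part of \(K\) in a closed ball about \(x_0\), so small that \(A\subset R\),
\(A\cap f^{-1}A=\varnothing\), and
\[
 \Phi_{f^{-1}x}\to\Phi\to\Phi_{fx}\qquad(x\in A).
\]
Let \(\cB_n\) consist of the sets
\[
 S=\{p:f^kp\in\Psi_k(I^2)\text{ for }0\le k\le n\},
\]
where \(\Phi=\Psi_0\to\Psi_1\to\dots\to\Psi_n=\Phi\) is any loop of Pesin
charts. For \(x\in A\cap f^{-n}A\), the loop
\(\Phi,\Phi_{fx},\dots,\Phi_{f^{n-1}x},\Phi\) gives a set containing \(x\).
This proves (1), and concatenating loops proves (2).

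Fix a loop, and let \(a_k\), \(b_k\) and \(w_k=(w_k^u,w_k^s)\) be the data of
\(\Psi_k\to\Psi_{k+1}\) in \eqref{eq:arrow}. Through
\(z_k=(\xi_k,\eta_k)=\Psi_k^{-1}(f^kp)\), the points \(p\in S\) correspond to
the solutions \(z_0,\dots,z_n\in I^2\) of
\begin{equation}\label{eq:orbit}
 \xi_k=a_k^{-1}\bigl(\xi_{k+1}-w_k^u(z_k)\bigr),\qquad
 \eta_{k+1}=b_k\eta_k+w_k^s(z_k)\qquad(0\le k<n).
\end{equation}
Prescribe \((\xi_n,\eta_0)\in I^2\). As a function of the other \(2n\)
coordinates, the right-hand sides define a \(\lambda\)-contraction of
\(I^{2n}\) into \([-\lambda,\lambda]^{2n}\), in the maximum norm. Hence there is
exactly one solution, and it depends continuously on \((\xi_n,\eta_0)\).

For fixed \(\eta_0\), the continuous map \(\xi_n\mapsto\xi_0\) is injective,
because \(z_0\) determines \(z_n\). So it is monotone, and \(S\) is the vertical
strip whose walls correspond to \(\xi_n=\pm1\). In the same way
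\(\eta_0\mapsto\eta_n\) is strictly monotone for fixed \(\xi_n\), so \(f^nS\) is
a horizontal strip. This proves (3).

For \(0<k<n\), the point \(z_k\) lies in the interior of \(I^2\). Thus the
compact connected set \(S\) is relatively open in \(R\cap f^{-n}R\), and so it
is a connected component of that set. Distinct members of \(\cB_n\) are
therefore disjoint.

Finally, take two solutions and put \(d_k=|z_k-z_k'|\le2\). By
\eqref{eq:orbit}, \(|\xi_k-\xi_k'|\le\lambda\max\{d_k,d_{k+1}\}\) for \(k<n\),
and \(|\eta_k-\eta_k'|\le\lambda d_{k-1}\) for \(k>0\). Since \(\lambda<1\),
\[
 d_k\le\lambda\max\{d_{k-1},d_{k+1}\}\qquad(0<k<n).
\]
Iterating gives \(d_k\le2\lambda^{\min\{k,n-k\}}\), and hence \eqref{eq:thin}.
If \(\eta_0=\eta_0'\), then also \(d_0\le\lambda d_1\), and iterating gives
\(d_0\le2\lambda^n\). Likewise \(\xi_n=\xi_n'\) gives \(d_n\le2\lambda^n\).
These are the bounds on the widths.
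\end{proof}

Let \(N(n,r,c)\) be the least number of balls of radius \(r\), in the metric
\(\max_{0\le k<n}d(f^kx,f^ky)\), that cover a set of measure at least \(c\).
Katok's entropy formula \cite[Theorem~1.1]{Katok} states that
\[
 h_\mu(f)=\lim_{r\to0}\liminf_{n\to\infty}\frac1n\log N(n,r,c)
 \qquad(0<c<1).
\]

\begin{lemma}\label{lem:katok}
Let \(0<c<1\) and \(s>0\). For all large \(n\), a subfamily of \(\cB_n\) that
covers a set of measure at least \(c\) has at least \(e^{(h_\mu(f)-s)n}\)
members.
\end{lemma}

\begin{proof}
Choose \(r\) so that the lower limit above exceeds \(h_\mu(f)-s\), and then
\(k\) with \(2\delta\lambda^k<r\). By \eqref{eq:thin}, the \(f^k\)-image of a
branch of order \(n\) keeps diameter less than \(r\) for \(n-2k\) iterates.
Since \(\mu\) is invariant, the subfamily has at least \(N(n-2k,r,c)\) members.
\end{proof}

\subsection*{Curves asymptotic to a finite set}
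We say that a sequence of sets \emph{tends to} \(O\) if each neighborhood of
\(O\) contains all but finitely many of them.

\begin{lemma}\label{lem:curves}
Some \(\cB_m\) has two distinct members. Moreover, there is a finite set
\(O\subset M\) such that \(R\) contains infinitely many disjoint vertical curves
whose forward iterates tend to \(O\), and infinitely many disjoint horizontal
curves whose backward iterates tend to \(O\).
\end{lemma}

\begin{proof}
By ergodicity, the Ces\`aro means of \(\mu(A\cap f^{-n}A)\) converge to
\(\mu(A)^2\), so
\begin{equation}\label{eq:returns}
 \limsup_{n\to\infty}\mu(A\cap f^{-n}A)\ge\mu(A)^2 .
\end{equation}
As \(h_\mu(f)>0\), Lemma~\ref{lem:katok} gives distinct \(S_0,S_1\in\cB_m\) for
some \(m\). Put \(g=f^m\). For a sequence \(\omega\) of zeros and ones, let
\(W_\omega=\bigcap_{k\ge0}g^{-k}S_{\omega_k}\). By parts (2) and (4) of
Lemma~\ref{lem:branches}, this is a decreasing intersection of vertical strips
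whose widths tend to zero, so it is a vertical curve. Different sequences give
disjoint curves.

The curve \(W=W_{000\dots}\) satisfies \(gW\subset W\), and \(\diam g^kW\to0\)
by \eqref{eq:thin}. Hence \(g^kW\) shrinks to a fixed point of \(g\). If
\(\omega\) is eventually zero, a power of \(g\) maps \(W_\omega\) into \(W\), so
the forward iterates of \(W_\omega\) tend to the \(f\)-orbit of this point. The
same argument for \(g^{-1}\) applies to the horizontal curves
\(\bigcap_{k\ge0}g^{k+1}S_{\omega_k}\). Let \(O\) be the union of the periodic
orbits obtained in the two cases.
\end{proof}

\section{Passages between rectangles}\label{sec:passages}

We adapt the terminology of~\cite{LT}. A \emph{crossing} of a rectangle \(R\)
is a path in \(R\) with one endpoint on each vertical side. A compact set
\(K\subset R\) \emph{carries a passage} of duration \(t\) from \(R\) to \(R'\) if
each crossing of \(R\) has a subpath in \(K\) that \(f^t\) maps to a crossing of
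\(R'\). We write \(R\leadsto_tR'\) when this holds for \(K=R\). Passages can be
composed: if \(K'\) carries a passage of duration \(t'\) from \(R'\) to \(R''\),
then \(K\cap f^{-t}K'\) carries one of duration \(t+t'\) from \(R\) to \(R''\).

A path in \(R\) that meets both walls of a branch \(S\in\cB_n\) has a subpath in
\(S\) joining them. By Lemma~\ref{lem:branches}(3), \(f^n\) maps this subpath to
a crossing of \(R\) inside \(f^nS\). In particular, \(S\) carries a passage of
duration \(n\) from \(R\) to itself.

\begin{proposition}\label{prop:passage}
Let \(f\) be topologically transitive, and let \(R_1,R_2\) be given by
Lemma~\ref{lem:branches} for two ergodic measures of positive entropy. Then
\(R_1\leadsto_uR_2\) for some \(u\ge1\).
\end{proposition}

\begin{proof}
Let \(m_i\) and \(O_i\) be given by Lemma~\ref{lem:curves} for \(R_i\). In
\(R_1\), let \(P_-\) and \(P_+\) be the \(f^{m_1}\)-images of two branches of
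order \(m_1\), with \(P_-\) below \(P_+\). In \(R_2\), let \(S_-\) and \(S_+\) be
two branches of order \(m_2\), with \(S_-\) to the left of \(S_+\)
(Figure~\ref{fig:passage}).

The vertical curves of Lemma~\ref{lem:curves} bound arbitrarily many disjoint
vertical strips in \(R_1\). One of these strips, \(V\), misses the finite set
\(O_2\). Similarly, two of the horizontal curves in \(R_2\) bound a horizontal
strip \(H\) that misses \(O_1\). Let \(\partial^sV\) and \(\partial^uH\) be the
unions of their walls. The sets \(f^n(\partial^sV)\) tend to \(O_1\), and the
sets \(f^{-n}(\partial^uH)\) tend to \(O_2\). So for all large \(n\),
\begin{equation}\label{eq:walls}
 f^n(\partial^sV)\cap H=\varnothing,\qquad
 f^n(V)\cap\partial^uH=\varnothing .
\end{equation}
The part of \(V\) strictly between \(P_-\) and \(P_+\) has nonempty interior
\(U_1\). The part of \(H\) strictly between \(S_-\) and \(S_+\) has nonempty
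interior \(U_2\). Transitivity, applied to a high iterate of \(U_1\) and to
\(U_2\), gives an \(n\) satisfying \eqref{eq:walls} and a point \(x\in U_1\) with
\(f^nx\in U_2\). Join \(f^nx\) to \(\partial^uH\) by a path \(\sigma\) in \(H\)
that stays strictly between \(S_-\) and \(S_+\).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=.9cm,font=\footnotesize]
  \fill[black!12] (0,.35) rectangle (4.2,.8);
  \fill[black!12] (0,2.15) rectangle (4.2,2.65);
  \draw (0,0) rectangle (4.2,3);
  \draw[densely dashed] (1.3,0) -- (1.3,3) (2.9,0) -- (2.9,3);
  \node at (1.6,1.2) {$V$};
  \node[left] at (0,.575) {$P_-$};
  \node[left] at (0,2.4) {$P_+$};
  \node[below] at (2.1,0) {$R_1$};
  \draw (0,2.4) -- (4.2,2.4) node[right] {$\gamma$};
  \draw[line width=1.5pt] (2.2,2.4) -- (2.9,2.4);
  \draw (2.2,1.4) -- (2.2,3.3) node[above] {$f^{-n}\sigma$};
  \fill (2.2,1.4) circle (1.4pt) node[right] {$x$};
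  \fill (2.2,2.4) circle (1.4pt) node[below left] {$z$};
  \draw[->] (4.6,1.5) -- node[above] {$f^n$} (5.6,1.5);
  \begin{scope}[xshift=6cm]
    \fill[black!12] (.6,0) rectangle (1.1,3);
    \fill[black!12] (3.1,0) rectangle (3.6,3);
    \draw (0,0) rectangle (4.2,3);
    \draw[densely dashed] (0,.7) -- (4.2,.7) (0,2.3) -- (4.2,2.3);
    \node at (.3,1.5) {$H$};
    \node[above] at (.85,3) {$S_-$};
    \node[above] at (3.35,3) {$S_+$};
    \node[below] at (2.1,0) {$R_2$};
    \draw (2.1,1.35) -- (2.1,2.3);
    \node[left] at (2.1,2.05) {$\sigma$};
    \fill (2.1,1.35) circle (1.4pt) node[below] {$f^nx$};
    \fill (2.1,1.8) circle (1.4pt);
    \draw[line width=1.5pt] (2.1,1.8) -- (4.6,1.8);
  \end{scope}
\end{tikzpicture}
\caption{The walls of \(V\) and \(H\) are dashed. They force
\(f^{-n}\sigma\) to pass through \(P_-\) or \(P_+\), and the image of the bold
part of \(\gamma\) to pass through \(S_-\) or \(S_+\).}
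\label{fig:passage}
\end{figure}

The path \(f^{-n}\sigma\) starts at \(x\). By \eqref{eq:walls}, it avoids the
walls of \(V\) and ends outside \(V\). So an initial piece of it runs inside
\(V\) from \(x\) to the top or the bottom of \(R_1\). The two cases are
symmetric, and we assume that it reaches the top.

Every crossing of \(R_1\) has a subpath that \(f^{m_1}\) maps to a crossing
\(\gamma\) contained in \(P_+\). Extend the piece just found by the vertical
segment from \(x\) to the bottom of \(R_1\). The extended path joins the top and
the bottom of \(R_1\), so it meets \(\gamma\). The added segment lies below
\(P_+\). Hence \(\gamma\) contains a point \(z\in V\) with \(f^nz\in\sigma\).

Follow \(\gamma\) from \(z\) until it first meets \(\partial^sV\). This subpath
lies in \(V\). Its \(f^n\)-image starts on \(\sigma\), and by \eqref{eq:walls}
the image avoids the walls of \(H\) and ends outside \(H\). So an initial piece
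of the image runs inside \(H\) from \(\sigma\) to a vertical side of \(R_2\).
This piece meets both walls of \(S_-\) or both walls of \(S_+\). In either case
it has a subpath that \(f^{m_2}\) maps to a crossing of \(R_2\). Thus
\(u=m_1+n+m_2\) works for every crossing of \(R_1\).
\end{proof}

\section{Counting branches}\label{sec:count}

Let \(f\) be as in Theorem~\ref{thm:main}, and put
\(h=\htop(f)\in(0,\infty)\). Almost every ergodic component of a measure of
maximal entropy has entropy \(h\). It therefore suffices to derive a
contradiction from two ergodic measures \(\mu_1\ne\mu_2\) of entropy \(h\).

Choose a continuous function \(\varphi\) with \(\int\varphi\,d\mu_1<-1\) and
\(\int\varphi\,d\mu_2>1\). Birkhoff's theorem gives an integer \(q_0\ge1\) and
sets \(E_i\) with \(\mu_i(E_i)>0\) such that for all \(q\ge q_0\),
\begin{equation}\label{eq:birkhoff}
 \sum_{k=1}^{q}\varphi(f^{-k}x)<-q\quad(x\in E_1),\qquad
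 \sum_{k=0}^{q-1}\varphi(f^ky)>q\quad(y\in E_2).
\end{equation}
Take \(\delta>0\) such that \(\varphi\) varies by at most \(1\) on sets of
diameter at most \(2\delta\). Apply Lemma~\ref{lem:branches} to \(\mu_i\),
\(E_i\) and \(\delta\) to get \(R_i\) and \(A_i\). By
Proposition~\ref{prop:passage}, there are \(u,v\ge1\) with
\(R_1\leadsto_uR_2\) and \(R_2\leadsto_vR_1\).

Let \(\cA_i(n)\) be the set of branches of order \(n\) in \(R_i\) that meet
\(A_i\cap f^{-n}A_i\). We study the series
\[
 \zeta_i(s)=\sum_{n\ge1}|\cA_i(n)|\,e^{-(h+s)n}\in[0,\infty]\qquad(s>0).
\]

\subsection{A lower bound from cutting long branches}

\begin{lemma}\label{lem:lower}
If \(0<s\le\mu_i(A_i)/2\), then \(\zeta_i(s)\ge\mu_i(A_i)/(2e^2s)\).
\end{lemma}

\begin{proof}
We drop the index \(i\) and put \(a=\mu(A)\). Let \(G_L\) be the set of
\(x\in A\cap f^{-L}A\) such that \(f^tx\in A\) for at least \(aL/2\) times
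\(0<t<L\). By \eqref{eq:returns} and Birkhoff's theorem, \(\mu(G_L)\ge a^2/2\)
for infinitely many \(L\). For large such \(L\), Lemma~\ref{lem:katok} shows
that at least \(e^{(h-s)L}\) branches \(S\in\cB_L\) meet \(G_L\).

For each of these branches fix \(x\in S\cap G_L\). Put \(m=\lfloor sL\rfloor\),
and choose times
\[
 0=t_0<t_1<\dots<t_m<t_{m+1}=L\qquad\text{with }f^{t_r}x\in A .
\]
Since \(\binom km\ge(k/m)^m\) for \(k\ge m\), there are at least
\((a/(2s))^m\) choices. For \(0\le r\le m\), let \(n_r=t_{r+1}-t_r\), and let
\(S_r\in\cA(n_r)\) be the branch containing \(f^{t_r}x\).

The list \((n_r,S_r)_{0\le r\le m}\) determines the chosen times. It also
determines \(S\). Indeed, \(\bigcap_rf^{-t_r}S_r\) belongs to \(\cB_L\) by
Lemma~\ref{lem:branches}(2) and contains \(x\), so it equals \(S\). Thus all
these lists are different, and each contributes \(e^{-(h+s)L}\) to the
expansion of \(\zeta(s)^{m+1}\). Consequently
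\[
 \zeta(s)^{m+1}\ge e^{(h-s)L}\Bigl(\frac a{2s}\Bigr)^me^{-(h+s)L}
 \ge\Bigl(\frac a{2s}\Bigr)^me^{-2(m+1)} .
\]
Take \((m+1)\)-th roots and let \(L\to\infty\).
\end{proof}

\subsection{An upper bound from switching times}

\begin{lemma}\label{lem:upper}
With \(C=(u+q_0)e^{(u+v)h}\), we have
\[
 \sum_{0<j<N}|\cA_1(j)|\,|\cA_2(N-j)|\le Ce^{Nh}\qquad(N\ge2).
\]
\end{lemma}

\begin{proof}
The sum counts the triples \((j,S,T)\) with \(0<j<N\), \(S\in\cA_1(j)\) and
\(T\in\cA_2(N-j)\). Compose the passages given by \(S\), by
\(R_1\leadsto_uR_2\), by \(T\) and by \(R_2\leadsto_vR_1\). This shows that the
compact set
\[
 K(j,S,T)=S\cap f^{-(j+u)}T
\]
carries a passage of duration \(t=N+u+v\) from \(R_1\) to itself.

Distinct triples with the same \(j\) give disjoint sets, because distinct
branches of equal order are disjoint. Suppose next that
\(z\in K(j,S,T)\cap K(j',S',T')\) with \(q:=j'-j-u\ge q_0\), and consider
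\[
 \Sigma=\sum_{k=j+u}^{j'-1}\varphi(f^kz).
\]
Note that \(q\le j'\) and \(q\le N-j\). The branch \(S'\) contains \(z\) and a
point \(x\) with \(f^{j'}x\in E_1\). The branch \(T\) contains \(f^{j+u}z\) and a
point \(y\in E_2\). By \eqref{eq:thin}, the choice of \(\delta\), and
\eqref{eq:birkhoff},
\[
 0<\sum_{k=0}^{q-1}\varphi(f^ky)-q\le\Sigma
 \le\sum_{k=1}^{q}\varphi(f^{j'-k}x)+q<0,
\]
which is absurd. So the sets \(K(j,S,T)\) are pairwise disjoint when \(j\) is
restricted to one residue class modulo \(u+q_0\).

It remains to show that \(d\le e^{th}\) whenever disjoint compact sets
\(K_1,\dots,K_d\) carry passages of duration \(t\) from \(R_1\) to itself. For
every word \(\omega\in\{1,\dots,d\}^\ell\), the set
\(\bigcap_{0\le r<\ell}f^{-rt}K_{\omega_r}\) carries a passage, so it is
nonempty. Choose a point in each of these \(d^\ell\) sets. The chosen points
are \((\ell,\varepsilon)\)-separated for \(f^t\), for any \(\varepsilon>0\)
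smaller than the distances between the sets \(K_1,\dots,K_d\). Letting
\(\ell\to\infty\) gives \(\log d\le\htop(f^t)=th\).
\end{proof}

\subsection{Comparing the two bounds}

Multiply the two series and apply Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
For all small \(s>0\),
\[
 \frac{\mu_1(A_1)\,\mu_2(A_2)}{4e^4s^2}\le\zeta_1(s)\,\zeta_2(s)
 \le C\sum_{N\ge2}e^{-sN}\le\frac Cs .
\]
This fails as \(s\to0\), and Theorem~\ref{thm:main} follows. \qed

\end{document}
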